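\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,enumitem,hyperref}
\usepackage[utf8]{inputenc}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\ee}{\mathbf e}
\newcommand{\ff}{\mathbf f}
\newcommand{\eps}{\varepsilon}
\newtheorem{thm}{Theorem}
\newtheorem{assu}{Assumption}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{A computational phase transition at the contraction threshold for non-equilibrium Langevin diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ oscillators with friction $\gamma$, each in contact with its own heat bath, in a potential whose Hessian lies between $\lambda>0$ and $\Lambda$, the parallel coupling is known to contract when $\gamma>\sqrt\Lambda-\sqrt\lambda$. We prove that this is exactly the point at which the steady state ceases to be tractable. For every smaller friction, with two positive temperatures independent of $n$, sampling the steady state requires $e^{cn}$ gradient evaluations in the worst case and is NP-hard, and concentration of measure fails, although the potential is uniformly convex. At the critical friction the cost is polynomial for temperatures bounded away from zero. Above it, the optimal $\mathcal W_2$ error after $k$ evaluations, uniformly over bounded temperatures, is of order $\sqrt n\,k^{-3/2}$. Both non-critical results are established for generalised Langevin diffusions, with an explicit threshold.
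\end{abstract}

\section{Introduction}

\subsection{The contraction threshold}

Consider the kinetic Langevin diffusion with temperatures $T_1,\dots,T_n\geqslant0$,
\begin{equation}\label{eq:Langevin}
\left\{\begin{array}{rcl}
\dd X_{i,t}&=&Y_{i,t}\,\dd t\\
\dd Y_{i,t}&=&-\partial_iU(X_t)\,\dd t-\gamma Y_{i,t}\,\dd t+\sqrt{2\gamma T_i}\,\dd W_{i,t},
\end{array}\right.\qquad 1\leqslant i\leqslant n,
\end{equation}
where, for some $0<\lambda<\Lambda$,
\begin{equation}\label{eq:class}
\forall x\in\R^n,\qquad \lambda I_n\leqslant\na^2U(x)\leqslant\Lambda I_n .
\end{equation}
At high friction, two solutions driven by the same noise approach each other at a deterministic exponential rate \cite{BGM,Cheng,DRD}. Extending a one-dimensional computation of \cite{AAS}, Monmarch\'e \cite[Proposition 4]{M} showed that this contraction holds in a Euclidean norm for all potentials satisfying \eqref{eq:class} if and only if
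\begin{equation}\label{eq:threshold}
\gamma>\sqrt\Lambda-\sqrt\lambda .
\end{equation}
The noise cancels in this argument, so the temperatures may be different. The invariant measure is then a non-equilibrium steady state, for which there is no formula. Contraction nevertheless gives uniqueness, a logarithmic Sobolev inequality and concentration, with constants independent of $n$ \cite[Propositions 3 and 6]{M}.

\subsection{Is convexity sufficient out of equilibrium?}

Condition \eqref{eq:threshold} delimits one method of proof. It does not tell whether the conclusions of that method fail at lower friction.

At equal positive temperatures they do not. The Gibbs measure is uniformly log-concave, and the process converges to it at a dimension-free rate without \eqref{eq:threshold}, in $L^2$ \cite{CLW} and in entropy \cite{Lu1}. The Gibbs measure is also easy to sample. For $\Lambda=2\lambda$, a known minimiser and total variation error $1/10$, $n^{o(1)}$ queries suffice \cite{OAI}, while $\exp(c\log^{1/3}n)$ are needed \cite{ZS}.

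Out of equilibrium, the dimension-free estimates that we know of rely on contraction or on closeness to a harmonic system \cite{M,Menegaki,Lu2}. One could hope that, as at equilibrium, a better argument would remove the restriction on $\gamma$, or at least that some algorithm would compute the steady state efficiently. We show that both hopes fail as soon as $\gamma<\sqrt\Lambda-\sqrt\lambda$. Thus \eqref{eq:threshold} has a role similar to that of the tree uniqueness threshold for the hard-core model, where the range of a contraction argument \cite{Weitz} is also the range of tractability \cite{Sly}.

\subsection{Main contributions and organization}

The results are the following.
\begin{itemize}
\item To a generalised Langevin diffusion we attach an explicit number $\Theta$. For \eqref{eq:Langevin}, $\Theta>1$ means $\gamma<\sqrt\Lambda-\sqrt\lambda$. When $\Theta>1$, Theorem~\ref{thm:hard} gives an exponential lower bound for all sampling algorithms, NP-hardness, and the failure of concentration.
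\item When $\Theta<1$, Theorem~\ref{thm:easy} determines the optimal sampling error up to a constant factor, jointly in the dimension and in the number of queries.
\item For \eqref{eq:Langevin} we also treat the critical friction. This gives a necessary and sufficient condition for polynomial complexity, Corollary~\ref{cor}.
\end{itemize}

Several ingredients are borrowed. The condition $\Theta<1$ is the circle criterion of control theory; see \cite{LRP} for the use of such criteria in optimisation. Rotating solutions in convex potentials were used against the heavy-ball method in \cite{GTD}, and against particular Langevin integrators in \cite{BR}. Storing a bit in the phase of a driven oscillator is the principle of Goto's parametron \cite{Goto}. Hiding information in an exponentially small region is classical in oracle complexity \cite{NY}. The main new step is to run such a memory on thermal noise alone, inside the class \eqref{eq:class}, all the way up to the threshold.

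Section~\ref{sec:results} defines the processes and states the results. Section~\ref{sec:hard} deals with the case $\Theta>1$ and Section~\ref{sec:easy} with the other cases. These last two sections can be read independently.

\subsection*{Notations}

We write $|\cdot|$ for Euclidean and operator norms, $\|\cdot\|_2$ for the $L^2$ norm of a random vector, $\W_p$ for the Euclidean Wasserstein distances, and $\mathrm{TV}(\nu,\mu)=\sup_A|\nu(A)-\mu(A)|$. We set $(G*\xi)_t=\int_0^\infty G(s)\xi_{t-s}\dd s$. A matrix is Hurwitz if its eigenvalues have negative real parts. Constants $c,C>0$ may change from line to line. They never depend on the dimension, the number of queries or the potential.

\section{The threshold for generalised Langevin diffusions}\label{sec:results}

\subsection{Definition of the processes}

Fix $p\geqslant1$, $a\in\R^p\setminus\{0\}$ and a $p\times p$ matrix $B$ with $B+B^T\geqslant0$. Let $\Sigma=(B+B^T)^{1/2}$. For $T\in[0,1]^n$ we consider $Z_i=(X_i,Y_i)\in\R\times\R^p$, $1\leqslant i\leqslant n$, solving
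\begin{equation}\label{eq:GLE}
\left\{\begin{array}{rcl}
\dd X_{i,t}&=&a\cdot Y_{i,t}\,\dd t\\
\dd Y_{i,t}&=&-\partial_iU(X_t)\,a\,\dd t-BY_{i,t}\,\dd t+\sqrt{T_i}\,\Sigma\,\dd W_{i,t}.
\end{array}\right.
\end{equation}
The potential belongs to the class $\mathcal U_n$ of $\mathcal C^2$ functions satisfying \eqref{eq:class} and $|\na U(0)|\leqslant\sqrt n$. A \emph{steady state} is an invariant probability measure $\mu$ of \eqref{eq:GLE}, and $\mu^x$ denotes its position marginal. Set
\[
F_s=\begin{pmatrix}0&a^T\\-sa&-B\end{pmatrix},\qquad
\ee=\begin{pmatrix}1\\0\end{pmatrix},\qquad
\ff=\begin{pmatrix}0\\a\end{pmatrix}.
\]
Our only assumption is that the harmonic members of the class are stable.

\begin{assu}\label{assu}
$F_s$ is Hurwitz for every $s\in[\lambda,\Lambda]$.
\end{assu}

The response of the position to an external force is described by
\[
G_s(t)=\ee\cdot e^{tF_s}\ff,\qquad
g_s(\omega)=\int_0^\infty e^{-i\omega t}G_s(t)\,\dd t=\ee^T(i\omega-F_s)^{-1}\ff .
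\]
We define
\[
\kappa=\frac{\Lambda+\lambda}2,\qquad r=\frac{\Lambda-\lambda}2,\qquad
\Theta=r\max_{\omega\in\R}|g_\kappa(\omega)| .
\]

For \eqref{eq:Langevin}, Assumption~\ref{assu} holds and $g_\kappa(\omega)=(\kappa-\omega^2+i\gamma\omega)^{-1}$. The minimum of $|g_\kappa|^{-2}$ is $\gamma^2\kappa-\gamma^4/4$ if $\gamma^2\leqslant2\kappa$, and $\kappa^2$ otherwise. The first expression increases with $\gamma$ and equals $r^2$ at $\gamma=\sqrt\Lambda-\sqrt\lambda$. Hence $\Theta-1$ has the sign of $\sqrt\Lambda-\sqrt\lambda-\gamma$.

The higher-order Langevin diffusions of \cite[Section 4.1]{M} also satisfy Assumption~\ref{assu}, by LaSalle's principle applied to $sx^2+|y|^2$. For instance, at order three and friction $\gamma$, one finds $1/g_\kappa(\omega)=\kappa-\omega^2+i\omega\gamma^2/(\gamma+i\omega)$.

A \emph{$k$-query sampler} is a randomised algorithm which knows $a,B,\lambda,\Lambda,n,T$, evaluates $(U,\na U)$ at no more than $k$ adaptively chosen points, and returns a point of $\R^n$. Its other computations are free, and it need not simulate \eqref{eq:GLE}. The law of its output is denoted by $\nu_{U,T}$.

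\subsection{Main results}

\begin{thm}\label{thm:hard}
Under Assumption~\ref{assu}, suppose that $\Theta>1$. There exist $T_*\in(0,1)$, $c>0$ and $n_0$ with the following property. Fix $T_-\in[0,T_*]$. For each $n\geqslant n_0$ there are $T\in\{T_-,1\}^n$ and a family $\mathcal V_n\subset\mathcal U_n$ of potentials, each minimal at $0$ and having a steady state, such that:
\begin{enumerate}[label=(\roman*)]
\item For every sampler using at most $e^{cn}$ queries, there is $U\in\mathcal V_n$ such that every steady state $\mu$ satisfies
\[
\mathrm{TV}(\nu_{U,T},\mu^x)\geqslant\frac13,\qquad \W_1(\nu_{U,T},\mu^x)\geqslant c\sqrt n .
\]
\item Let $\lambda,\Lambda$ be rational. Suppose that a randomised Turing machine, which can request the digits of $(U,\na U)$ at rational points, runs in time polynomial in $n$. Suppose that its output law is within $\W_1$ distance $c\sqrt n$ of $\mu^x$ for some steady state $\mu$, whenever $U\in\mathcal V_n$ is one of the explicit potentials of Section~\ref{sec:conclusion} associated with a pair of Boolean formulas. Then $\mathrm{NP}=\mathrm{RP}$. This holds even if the machine also receives the formula defining $U$.
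\item There are $U\in\mathcal V_n$, a steady state $\mu$ and a $1$-Lipschitz function whose variance under $\mu^x$ is at least $cn$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:easy}
Under Assumption~\ref{assu}, suppose that $\Theta<1$.
\begin{enumerate}[label=(\roman*)]
\item There are $\rho>0$ and a positive definite matrix $M$ of size $1+p$ such that, for all $n$, $U\in\mathcal U_n$ and $T\in[0,1]^n$, two solutions driven by the same noise satisfy
\[
\|Z_t-Z_t'\|_M\leqslant e^{-\rho t}\|Z_0-Z_0'\|_M,\qquad\text{where }\ \|z\|_M^2=\sum_iz_i\cdot Mz_i .
\]
In particular there is a unique steady state $\mu_{U,T}$.
\item There are $c,C>0$ such that, for all $n\geqslant3$ and $k\geqslant1$,
\[
c\,\frac{\sqrt n}{k^{3/2}}\ \leqslant\ \inf_{k\text{-query samplers}}\ \sup_{U\in\mathcal U_n,\ T\in[0,1]^n}\W_2(\nu_{U,T},\mu_{U,T}^x)\ \leqslant\ C\,\frac{\sqrt n}{k^{3/2}} .
\]
\end{enumerate}
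\end{thm}

\begin{cor}\label{cor}
For the Langevin diffusion \eqref{eq:Langevin} with $\gamma>0$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\gamma\geqslant\sqrt\Lambda-\sqrt\lambda$.
\item For every $T_-\in(0,1]$, a number of queries polynomial in $n$ suffices to sample the steady state positions with total variation error $1/4$, for all $U\in\mathcal U_n$ and $T\in[T_-,1]^n$.
\end{enumerate}
Under (i), $C(T_-)\,n^2\eps^{-4}$ queries give an error $\eps\in(0,1)$.
\end{cor}

\noindent\textbf{Remarks:}
\begin{itemize}
\item The steady states in Theorem~\ref{thm:hard} have second moments $O(n)$. Up to a constant factor, $e^{cn}$ queries are therefore no better in $\W_1$ than returning the origin. The condition number may be arbitrarily close to $1$.
\item Uniqueness of the steady state is not needed in Theorem~\ref{thm:hard}. It does hold for \eqref{eq:Langevin} when $T_->0$, since the transition kernels are then equivalent to the Lebesgue measure by Girsanov's theorem.
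\item Theorem~\ref{thm:easy}(i) is a direct application of the bounded real lemma. By \cite[Proposition 3]{M} and mollification, it gives a logarithmic Sobolev inequality independent of $n$. When $\Theta>1$, even the Poincar\'e constant can be of order $n$ or more. For the processes \eqref{eq:GLE}, the sufficient condition of \cite[Theorem 9]{M} is thus replaced by a sharp one.
\item The upper bound in Theorem~\ref{thm:easy}(ii) is attained by the randomised midpoint method of Shen and Lee \cite{SL}, with decreasing steps. This rate is optimal for approximating a given trajectory \cite{CLWcomp}, but it can be beaten for sampling at equilibrium \cite{CCLZ,OAI}. The new point is that it cannot be beaten uniformly in the temperatures. Our proof of this uses $T_i\in\{0,1\}$, which is the usual situation in \cite[Section 3]{M} in that some baths have zero temperature.
\item The potentials of Theorem~\ref{thm:hard} contain a mean-field interaction, and $T_*$ may be very small. We make no claim for nearest-neighbour chains of scalar oscillators, for nearly equal temperatures, or for $\Theta=1$ beyond \eqref{eq:Langevin}.
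\end{itemize}

\subsection{Stationary solutions}

The lower bounds use potentials $U(x)=\frac12x\cdot Qx-\Psi(x)$, where $Q$ is symmetric with spectrum in $[\lambda,\Lambda]$ and $\na\Psi$ is bounded and Lipschitz. Let $\mathbf F$ be the drift matrix for $\Psi=0$. It is Hurwitz, as one sees by diagonalising $Q$. By variation of constants, second moments stay bounded in time, so a steady state exists by the Krylov--Bogoliubov theorem.

Any steady state extends to a stationary solution indexed by $t\in\R$. Sending the initial time to $-\infty$ in the variation of constants formula gives
\begin{equation}\label{eq:rep}
Z_t=\bar Z_t+\int_0^\infty e^{s\mathbf F}\big(\na\Psi(X_{t-s})\otimes\ff\big)\dd s .
\end{equation}
Here $\bar Z$ is the stationary Gaussian solution for $\Psi=0$ with the same noise. If $Q$ acts as $sI$ on a block of coordinates, then $X=\bar X+G_s*\na\Psi(X)$ on that block.

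Let $\zeta$ be the stationary position of a single oscillator with potential $\kappa x^2/2$ at temperature $1$. The full state of this oscillator has covariance $\mathrm{diag}(1/\kappa,I_p)$. The process $\zeta$ is Gaussian and $\mathcal C^1$, and $\dot\zeta_t$ has variance $|a|^2$. Its spectral density $S$ is a non-zero rational function, so $S>0$ almost everywhere.

\section{Below the threshold}\label{sec:hard}

In this section $\Theta>1$. The construction has three parts. A hot block of $N$ oscillators, filtered through finitely many cold blocks, produces a narrow-band signal $v_t\in\R^N$. A further cold block $u_t\in\R^N$ is soft in the direction of $v_t$ and stiff in the other directions; the sign of $u_t\cdot v_t$ is then preserved for a time exponential in $N$. Finally, a smaller hot block $w_t\in\R^\ell$ sets this sign whenever it visits a prescribed region, which takes a time exponential in $\ell$. For large $N/\ell$, the steady state records what is written in that region.

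\subsection{A narrow-band signal}

Fix a rational $r'<r$ with $r'\|g_\kappa\|_\infty>1$, and set $\Lambda'=\kappa+r'$ and $\beta=2r'$. Let $\zeta^0=\zeta$ and $\zeta^j=G_\kappa*\zeta^{j-1}$.

\begin{lem}\label{lem:filter}
There is $J\geqslant1$ such that, if $\varsigma^2$ is the variance of $\zeta^J$ and $\Gamma(t)=\varsigma^{-2}\E(\zeta^J_0\zeta^J_t)$, the kernel $K=G_{\Lambda'}\Gamma$ satisfies
\[
\chi:=\int_0^\infty K(t)\,\dd t>\frac1\beta .
\]
\end{lem}

\begin{proof}
Write $g=g_\kappa$. Since $F_{\Lambda'}=F_\kappa-r'\ff\ee^T$, the resolvent identity gives $(1+r'g)g_{\Lambda'}=g$. In particular $1+r'g$ does not vanish, and
\begin{equation}\label{eq:circle}
\mathrm{Re}\,g_{\Lambda'}-\frac1\beta=\frac{r'^2|g|^2-1}{2r'|1+r'g|^2}.
\end{equation}
The function $\Gamma$ is the Fourier transform of the symmetric probability measure $S_J$ with density proportional to $|g|^{2J}S$. Hence $\chi=\int\mathrm{Re}\,g_{\Lambda'}\,\dd S_J$. Choose $1/r'<l_1<l_2<\|g\|_\infty$. Then
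\[
S_J(|g|\leqslant l_1)\leqslant\Big(\frac{l_1}{l_2}\Big)^{2J}\frac{\int S}{\int_{\{|g|>l_2\}}S}\ \xrightarrow[J\to\infty]{}\ 0 .
\]
The function \eqref{eq:circle} is bounded on $\R$, and it is bounded below by a positive constant on $\{|g|>l_1\}$. Its integral against $S_J$ is thus positive for large $J$.
\end{proof}

\subsection{A convex potential with a memory}

Fix a rational $q_0\in(1/\beta,\chi)$ and three $\mathcal C^2$ functions, piecewise polynomial with rational coefficients and breakpoints:
\begin{itemize}
\item $\phi:\R\to\R$ is even, $0\leqslant\phi''\leqslant\beta$, and $\phi'=1$ on $[q_0,\infty)$. This is possible because $\beta q_0>1$.
\item $\psi:\R_+\to[0,1]$ is concave, $\psi(t)=t$ for $t\leqslant1/2$, and $\psi(t)=1$ for $t\geqslant2$.
\item $\varrho:\R\to[0,1]$ vanishes on $(-\infty,1/4]$ and equals $1$ on $[3/4,\infty)$.
\end{itemize}
For $l>0$ let $P_l(v)=l\,\psi(|v|/l)\,v/|v|$. Direct differentiation gives, in every dimension and with the same constant $C_0$,
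\[
|P_l|\leqslant l,\qquad|DP_l|\leqslant1,\qquad|D^2P_l|\leqslant C_0/l .
\]
Let $A=\int_0^\infty|G_{\Lambda'}|$. Fix rationals $b\in(0,\varsigma/3]$ and $R\geqslant\max\{2A+2,\,2C_0/(r-r')\}$, and set
\[
H=R+q_0+1,\qquad\tau=\frac{\chi-q_0}{4+\beta\chi}.
\]
For $u,v\in\R^N$ define
\[
\pi(v)=\frac1bP_{b\sqrt N}(v),\qquad q(u,v)=\frac1NP_{R\sqrt N}(u)\cdot\pi(v).
\]
Then $|\pi|\leqslant\sqrt N$, and $\pi(v)=\sqrt Nv/|v|$ when $|v|\geqslant\frac23\varsigma\sqrt N$. Moreover,
\begin{equation}\label{eq:qbounds}
|q|\leqslant R,\qquad|\na q|\leqslant C/\sqrt N,\qquad|\na^2q|\leqslant C/N .
\end{equation}
We call $h\in\mathcal C^2(\R^\ell)$ \emph{$D$-admissible} if
\[
\na h(0)=0,\qquad|\na h|\leqslant D/\sqrt N,\qquad|\na^2h|\leqslant D/N ,
\]
and we then set $\Phi(u,v,w)=N\phi\big(q(u,v)+h(w)\big)$.

The position is $x=(w,x^0,\dots,x^{J+1})\in\R^\ell\times(\R^N)^{J+2}$. Given $\eps\in(0,1)$, write
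\[
\xi^j=\eps^{-j}x^j,\qquad v=\xi^J,\qquad u=\xi^{J+1},
\]
and define
\begin{equation}\label{eq:Uh}
U_h(x)=\frac\kappa2\Big(|w|^2+\sum_{j=0}^J|x^j|^2\Big)+\frac{\Lambda'}2|x^{J+1}|^2-\eps\sum_{j=1}^Jx^{j-1}\cdot x^j-\eps^{2J+2}\Phi(u,v,w).
\end{equation}
The blocks $w$ and $x^0$ have temperature $1$. The others have temperature $T_-\leqslant T_*:=\eps^{2J+4}$. Along a solution we write
\[
q_t=q(u_t,v_t),\qquad m_t=\phi'\big(q_t+h(w_t)\big)\in[-1,1].
\]

The next result reduces the dynamics to a scalar equation. It is important that $L$ and $c_0$ do not depend on $D$.

\begin{prop}\label{prop:reduction}
There are $L\geqslant1$ and $c_0>0$, with $|\int_0^LK-\chi|\leqslant\tau$, such that for each $D\geqslant1$ there is a rational $\eps>0$ for which the following holds. Let $N$ be large enough, $\ell\geqslant1$, and let $h$ be $D$-admissible.
\begin{enumerate}[label=(\roman*)]
\item $U_h$ satisfies \eqref{eq:class} and $\na U_h(0)=0$. It has steady states, and their second moments are at most $C(N+\ell)$.
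\item For any stationary solution, the coordinates of $\bar w$ are independent copies of $\zeta$, and $|h(w_t)-h(\bar w_t)|\leqslant1$ for all $t$.
\item For any stationary solution and any interval $I$ of length $1$, with probability at least $1-e^{-c_0N}$,
\begin{equation}\label{eq:Volterra}
\Big|q_t-\int_0^LK(s)\,m_{t-s}\,\dd s\Big|\leqslant\tau\qquad\text{for all }t\in I .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Convexity.} By \eqref{eq:qbounds}, $|\na\Phi|\leqslant C_D\sqrt N$ and $|\na^2\Phi|\leqslant C_D$, where $C_D$ depends on $D$ but not on $\eps$. With $P=P_{R\sqrt N}$,
\[
\na_u\Phi=\phi'\,DP^T\pi,\qquad
\na_u^2\Phi=\frac{\phi''}N(DP^T\pi)(DP^T\pi)^T+\phi'\,\pi\cdot D^2P .
\]
Thus $|\na_u\Phi|\leqslant\sqrt N$. The first term of $\na^2_u\Phi$ lies between $0$ and $\beta I$, and the second has norm at most $C_0/R\leqslant(r-r')/2$. Since $\Lambda'=\kappa+r'$ and $\beta=2r'$, the $x^{J+1}$ block of $\na^2U_h$ is within $(r+r')/2$ of $\kappa I$. All the remaining blocks of $\na^2U_h-\kappa I$ carry a factor $\eps$, and together they have norm at most $C_D\eps$. So $|\na^2U_h-\kappa I|\leqslant r$ for small $\eps$, which is \eqref{eq:class}.

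We have $\na U_h(0)=0$ because $\na q(0)=0$ and $\na h(0)=0$. For small $\eps$ the quadratic part of \eqref{eq:Uh} has spectrum in $[\lambda,\Lambda]$. Hence \eqref{eq:rep} applies and gives the rest of (i). It also gives $|w_t-\bar w_t|\leqslant C_D\eps^2\sqrt N$, which implies (ii) for small $\eps$.

\medskip\noindent\textbf{The Gaussian part.} In the rescaled variables, the block $\xi^j$, $0\leqslant j\leqslant J$, consists of oscillators of stiffness $\kappa$ subject to the force
\[
\mathbf 1_{j\geqslant1}\,\xi^{j-1}+\eps^2\mathbf 1_{j<J}\,\xi^{j+1}+\eps^2\mathbf 1_{j=J}\,\na_v\Phi .
\]
The rescaled temperatures of $\xi^1,\dots,\xi^{J+1}$ are at most $\eps^2$. Without $\Phi$, the blocks $\xi^0,\dots,\xi^J$ form $N$ independent copies of a linear system of dimension $(1+p)(J+1)$. As $\eps\to0$, its drift matrix converges to a block triangular matrix with diagonal blocks $F_\kappa$, and the limiting system is that of $(\zeta^0,\dots,\zeta^J)$. Its semigroup is therefore bounded by $Ce^{-ct}$ uniformly for small $\eps$. It follows that the coordinates of $\bar v$ are independent, that their covariance function converges uniformly to $\varsigma^2\Gamma$, and by \eqref{eq:rep} that
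\begin{equation}\label{eq:vclose}
|v_t-\bar v_t|\leqslant C_D\eps^2\sqrt N .
\end{equation}
For the last block,
\begin{equation}\label{eq:u}
u=\bar u+G_{\Lambda'}*\na_u\Phi,
\end{equation}
where $\bar u$ has independent coordinates of variance at most $\eps^2/\Lambda'$.

Let $\eta=\min\{1/3,\tau/(2+5A)\}$, and choose $L\geqslant1$ with $\int_L^\infty|G_{\Lambda'}|\leqslant\eta$. Since $|\Gamma|\leqslant1$, this gives $|\int_0^LK-\chi|\leqslant\tau$. Let $I'=I+[-L,0]$, and let $\mathcal G$ be the event that
\[
|\bar u_t|^2\leqslant\eta^2N,\qquad\Big|\frac{\bar v_s\cdot\bar v_t}{N\varsigma^2}-\Gamma(t-s)\Big|\leqslant\eta\qquad\text{for all }s,t\in I'.
\]
We claim that $\PP(\mathcal G^c)\leqslant e^{-c_0N}$ for small $\eps$ and large $N$, with $c_0$ independent of $\eps$ and $D$.

The coordinates of $\bar u$, $\bar v$ and of their time derivatives are centred Gaussian variables with uniformly bounded variances. By Jensen's inequality in time, $\E\exp(c\int_{I'}\dot{\bar v}_i^2)\leqslant2$ for some $c>0$, and likewise for $\bar u$. By independence of the coordinates, outside an event of probability $2e^{-N}$ we have $\int_{I'}(|\dot{\bar u}|^2+|\dot{\bar v}|^2)\leqslant CN$. The increments of $\bar u$ and $\bar v$ are then at most $\sqrt{CN|t-s|}$. It is thus enough to verify the two inequalities defining $\mathcal G$, with their right-hand sides halved, on a finite grid that does not depend on $N$, $\eps$ or $D$. For small $\eps$ they hold for the expectations with the right-hand sides divided by four. Bernstein's inequality for independent subexponential variables, and a union bound over the grid, prove the claim.

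\medskip\noindent\textbf{The scalar equation.} Work on $\mathcal G$ and let $s,t\in I'$. We have $|\bar v_t|\geqslant\frac23\varsigma\sqrt N$, so
\[
\Big|\frac{\pi(\bar v_s)\cdot\pi(\bar v_t)}N-\Gamma(t-s)\Big|
=\Big|\frac{\bar v_s\cdot\bar v_t}{|\bar v_s||\bar v_t|}-\Gamma(t-s)\Big|\leqslant\frac{2\eta}{1-\eta}\leqslant3\eta .
\]
By \eqref{eq:vclose}, $|\pi(v_t)-\pi(\bar v_t)|\leqslant\eta\sqrt N$ for small $\eps$. The same estimate therefore holds for $v$, with $5\eta$ in place of $3\eta$.

By \eqref{eq:u}, $|u_t|\leqslant(A+1)\sqrt N\leqslant R\sqrt N/2$ on $I'$. There the truncation is inactive, so $q_t=u_t\cdot\pi(v_t)/N$ and $\na_u\Phi=m_t\pi(v_t)$. For $t\in I$, take the scalar product of \eqref{eq:u} with $\pi(v_t)/N$. The term $\bar u_t$ and the part of the convolution beyond $L$ each contribute at most $\eta$. The remaining term is
\[
\int_0^LG_{\Lambda'}(s)\,m_{t-s}\,\frac{\pi(v_{t-s})\cdot\pi(v_t)}N\,\dd s,
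\]
which is within $5A\eta$ of $\int_0^LK(s)m_{t-s}\dd s$. The total error is at most $(2+5A)\eta\leqslant\tau$.
\end{proof}

\subsection{Setting the memory}

For $\theta\in\{-1,1\}^\ell$, let $\mathcal Q_\theta=\{w\in\R^\ell:\max_i|w_i-\theta_i|\leqslant1/4\}$.

\begin{prop}\label{prop:write}
There is an integer $m_0$, independent of $D$, with the following property. Take $N=m_0\ell$ and $\eps$ as in Proposition~\ref{prop:reduction}, and let $\ell$ be large enough. Suppose that $h$ is $D$-admissible and that, for some $\sigma\in\{-1,1\}$ and some $\theta$,
\[
\sigma h\geqslant0\ \text{ on }\R^\ell,\qquad\sigma h=H\ \text{ on }\mathcal Q_\theta .
\]
Then every steady state for $U_h$ satisfies $\mu(\sigma q\geqslant q_0)\geqslant7/8$.
\end{prop}

\begin{proof}
We take $\sigma=1$; the other case is identical because $\phi'$ is odd. Consider a stationary solution with law $\mu$.

\medskip\noindent\textbf{The cube is visited.} The law of $\zeta$ has full support in $\mathcal C([0,L])$. Otherwise, since it is a centred Gaussian measure, some non-zero signed measure on $[0,L]$ would annihilate $\zeta$ almost surely. Its Fourier transform would vanish wherever $S>0$, which is impossible. Hence
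\[
p_0:=\PP\big(|\zeta_t-1|\leqslant1/4\text{ for all }t\in[0,L]\big)>0 .
\]
Let $j_*=\lceil\ell p_0^{-\ell}\rceil$. For $0\leqslant j<j_*$, let $t_j=-j(L+\ell)$, and let $E_j$ be the event that $\bar w_t\in\mathcal Q_\theta$ throughout $[t_j-L,t_j]$. By symmetry and independence of the coordinates, $\PP(E_j)=p_0^\ell$.

Distinct windows are separated by a time at least $\ell$. The full states of one oscillator at two such times are jointly Gaussian, with fixed non-degenerate marginals and cross-covariance $O(e^{-c\ell})$. Their joint law is thus within $Ce^{-c\ell}$ of the product law in total variation. By the Markov property, for $j\neq j'$,
\[
\PP(E_j\cap E_{j'})\leqslant(p_0^2+Ce^{-c\ell})^\ell=(1+o(1))\,p_0^{2\ell}.
\]
Since $j_*p_0^\ell\geqslant\ell$, Chebyshev's inequality shows that some $E_j$ occurs with probability $1-o(1)$.

For large $\ell$ all the windows lie in $[-e^{C_1\ell},0]$, where $C_1=1-\ln p_0$. Set $m_0=\lceil2C_1/c_0\rceil$. By a union bound, \eqref{eq:Volterra} holds on this whole interval with probability $1-o(1)$.

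\medskip\noindent\textbf{The sign is kept.} Suppose that $E_j$ occurs and that \eqref{eq:Volterra} holds on $[t_j,0]$. On $[t_j-L,t_j]$ we have
\[
q_t+h(w_t)\geqslant-R+H-1=q_0,
\]
so $m_t=1$. Let $t^*$ be the largest $t\in[t_j,0]$ such that $m=1$ on $[t_j-L,t]$. By \eqref{eq:Volterra},
\[
q_{t^*}\geqslant\chi-2\tau>q_0 .
\]
Since $t\mapsto q_t$ is continuous and $h\geqslant0$, we have $m=1$ in a neighbourhood of $t^*$. Hence $t^*=0$ and $q_t>q_0$ at $t=0$. The state at time $0$ has law $\mu$, and all the estimates are uniform in $h$, $\theta$ and $\mu$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hard}}\label{sec:conclusion}

Take $N=m_0\ell$. Every function $h$ used below is constant near $0$ and satisfies $|\na h|\leqslant C/\sqrt\ell$ and $|\na^2h|\leqslant C/\ell$, with $C$ independent of $\eps$. We can thus fix one $D$ for which they are all admissible, and then fix $\eps$ and $T_*$.

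Given $n$, let $\ell=\lfloor n/((J+2)m_0+1)\rfloor$. Let $\mathcal V_n$ consist of the potentials $U_h$ with $h$ $D$-admissible, completed by independent harmonic oscillators of stiffness $\kappa$ and temperature $1$ in the remaining coordinates. By \eqref{eq:qbounds}, the function
\[
\tilde q=\max\{-1,\min\{1,q/q_0\}\}
\]
is $C_2/\sqrt n$-Lipschitz in $x$, for some constant $C_2$. In the situation of Proposition~\ref{prop:write},
\begin{equation}\label{eq:bit}
\sigma\mu(\tilde q)\geqslant3/4 .
\end{equation}

\medskip\noindent\textbf{Point (i).} Draw $\sigma\in\{-1,1\}$ and $\theta\in\{-1,1\}^\ell$ uniformly and independently, and let
\[
h(w)=\sigma H\,\varrho\Big(\frac{\theta\cdot P_{3\sqrt\ell}(w)}\ell\Big).
\]
On $\mathcal Q_\theta$ we have $P_{3\sqrt\ell}(w)=w$ and $\theta\cdot w\geqslant3\ell/4$, so \eqref{eq:bit} holds. For fixed $w$, Hoeffding's inequality gives
\[
\PP\big(\theta\cdot P_{3\sqrt\ell}(w)\geqslant\ell/4\big)\leqslant e^{-\ell/288}.
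\]
Outside this event $h$ vanishes near $w$.

Run the sampler with the same seed on $U_h$ and on $U_0$, the potential with $h=0$. The second run is independent of $(\sigma,\theta)$. The two runs therefore coincide with probability at least $1-ke^{-\ell/288}$. If $k\leqslant e^{\ell/300}$ and $\ell$ is large, we obtain
\[
\E\big[\sigma\,\nu_{U_h,T}(\tilde q)\big]\leqslant2ke^{-\ell/288}\leqslant1/12 .
\]
So for some $(\sigma,\theta)$ we have $|\nu_{U_h,T}(\tilde q)-\mu(\tilde q)|\geqslant2/3$ for every steady state $\mu$. This gives $\mathrm{TV}\geqslant1/3$ and $\W_1\geqslant2\sqrt n/(3C_2)$.

\medskip\noindent\textbf{Point (ii).} We use the PCP theorem in the following form \cite[Proposition 2.1.2]{Feige}. There are a rational $\alpha_0\in(0,1)$ and a polynomial-time map from Boolean formulas to 3-CNF formulas, with three distinct variables per clause and five occurrences of each variable, such that:
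\begin{itemize}
\item the image of a satisfiable formula is satisfiable;
\item in the image of an unsatisfiable formula, every assignment violates a fraction at least $\alpha_0$ of the clauses.
\end{itemize}

Let $\mathcal F$ be such an image, with $\ell$ variables. Write a literal as $(i,s)$, with $s=\pm1$. Let $\Pi_{\mathcal F}(w)$ be the average over the clauses of
\[
1-\prod_{(i,s)\text{ in the clause}}\big(1-\varrho(sw_i)\big),
\qquad\text{and set}\qquad
h_{\mathcal F}=H\varrho\Big(\frac{\Pi_{\mathcal F}-1+\alpha_0}{\alpha_0}\Big).
\]
The partial derivatives of $\Pi_{\mathcal F}$ and the absolute row sums of its Hessian are $O(1/\ell)$. Hence $h_{\mathcal F}$ satisfies the required bounds, and it vanishes near $0$. A clause contributes to $\Pi_{\mathcal F}(w)$ only if it is satisfied by the signs of $w$. So $h_{\mathcal F}\equiv0$ if $\mathcal F$ is unsatisfiable, whereas $h_{\mathcal F}=H$ on $\mathcal Q_\theta$ if $\theta$ satisfies $\mathcal F$.

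Given two formulas, let $\mathcal F_+$ and $\mathcal F_-$ be their images. Taking disjoint copies, we may assume that these have the same number $\ell$ of variables, large enough and polynomially bounded. The potential associated with the pair is $U_h$ with $h=h_{\mathcal F_+}-h_{\mathcal F_-}$. It is built from fixed rational constants, piecewise polynomials and square roots, so the digits of $(U_h,\na U_h)$ can be computed in polynomial time.

If only $\mathcal F_\sigma$ is satisfiable, then \eqref{eq:bit} holds. For $c\leqslant1/(4C_2)$, the output law of the machine then satisfies $\sigma\nu(\tilde q)\geqslant1/2$. Averaging $\tilde q$ over independent runs identifies $\sigma$ with exponentially small error probability.

We can thus select a satisfiable formula among two, provided that at least one of them is satisfiable. To test a formula, fix its first variable in both ways, keep the selected restriction, and continue with the next variable. Accept if the final assignment satisfies the formula. This is a polynomial-time algorithm for satisfiability with one-sided error, so $\mathrm{NP}=\mathrm{RP}$.

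\medskip\noindent\textbf{Point (iii).} Take $h\equiv s$ with $s\in[-H,H]$. Suppose that $\mathrm{Var}_\mu(q)\leqslant\tau^2$ for all such $s$ and all steady states $\mu$. Write $y=\mu(q)+s$ and $\bar m=\mu(\phi'(q+s))$. Taking expectations in \eqref{eq:Volterra} gives, for large $N$,
\[
|\mu(q)-\chi\bar m|\leqslant2\tau+(R+A)e^{-c_0N}\leqslant3\tau .
\]
The variance bound gives $|\bar m-\phi'(y)|\leqslant\beta\tau$. Therefore
\[
|y-s-\chi\phi'(y)|\leqslant(3+\beta\chi)\tau<\chi-q_0 .
\]
This excludes $y=q_0$ when $s\geqslant0$, and $y=-q_0$ when $s\leqslant0$.

Let $\mathcal I_s$ be the set of values of $y$ for a given $s$. It is a non-empty interval, since the steady states form a convex set. The set $\{(s,y):y\in\mathcal I_s\}$ is compact. Indeed, the steady states are tight by Proposition~\ref{prop:reduction}(i). The drifts are uniformly Lipschitz and depend continuously on $s$ in the uniform norm, so a weak limit of steady states is a steady state.

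For $s\in[0,H]$, the interval $\mathcal I_s$ lies entirely above or entirely below $q_0$. By compactness, both alternatives define closed subsets of $[0,H]$. The first holds at $s=H$, because $|q|\leqslant R$. By connectedness, $\mathcal I_0\subset(q_0,\infty)$. The same argument on $[-H,0]$ gives $\mathcal I_0\subset(-\infty,-q_0)$, a contradiction.

Hence some steady state has $\mathrm{Var}_\mu(q)>\tau^2$. Since $q$ is $C/\sqrt n$-Lipschitz in $x$, this proves (iii). \qed

\section{Above and at the threshold}\label{sec:easy}

\subsection{Contraction and the upper bound}

Let $\Theta<1$, $F=F_\kappa$ and $\mathcal R(x)=\kappa x-\na U(x)$. The map $\mathcal R$ is $r$-Lipschitz, and the drift of $Z_i$ is $FZ_i+\mathcal R_i(X)\ff$.

The strict bounded real lemma \cite{PAJ} states that, if $F$ is Hurwitz and $\sup_\omega|r\ee^T(i\omega-F)^{-1}\ff|<1$, then for some positive definite $M$ the matrix
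\[
M':=F^TM+MF+M\ff\ff^TM+r^2\ee\ee^T
\]
is negative definite. Choose $\rho>0$ with $M'\leqslant-2\rho M$. For $\Delta=Z-Z'$,
\[
2\sum_i(\ff\cdot M\Delta_i)\big(\mathcal R_i(X)-\mathcal R_i(X')\big)\leqslant\sum_i(\ff\cdot M\Delta_i)^2+r^2\sum_i(\ee\cdot\Delta_i)^2 .
\]
Hence $\frac{\dd}{\dd t}\|\Delta\|_M^2\leqslant\sum_i\Delta_i\cdot M'\Delta_i\leqslant-2\rho\|\Delta\|_M^2$. Existence and uniqueness of the steady state follow, which proves Theorem~\ref{thm:easy}(i). The same inequality between $Z$ and $0$, together with It\^o's formula and $|\mathcal R(0)|\leqslant\sqrt n$, shows that the steady state has second moment at most $Cn$.

We now describe one step of length $\delta\leqslant1$ from a point $z$. Let $Z$ be the solution started at $z$, and let $O$ be the Gaussian solution with $\mathcal R$ replaced by $0$ and the same noise. Denote its position by $O^x$. Draw $\vartheta$ uniformly in $[0,\delta]$ and set
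\[
\hat Z=O_\delta+\delta\,\mathcal R(O^x_\vartheta)\otimes e^{(\delta-\vartheta)F}\ff .
\]
This uses one query. It is to be compared with
\[
Z_\delta=O_\delta+\int_0^\delta\mathcal R(X_s)\otimes e^{(\delta-s)F}\ff\,\dd s .
\]
Let $\mathfrak m=|z|+\sqrt n$. For $s,t\leqslant\delta$ we have $\|Z_t\|_2+\|O_t\|_2\leqslant C\mathfrak m$, and hence $\|O^x_t-O^x_s\|_2\leqslant C\delta\mathfrak m$. Since $G_\kappa(0)=0$, we also have $\|X_t-O^x_t\|_2\leqslant C\delta^2\mathfrak m$. Writing $\E_\vartheta$ for the average over $\vartheta$ alone, we obtain
\[
\|\E_\vartheta\hat Z-Z_\delta\|_2\leqslant C\delta^3\mathfrak m,\qquad\|\hat Z-\E_\vartheta\hat Z\|_2\leqslant C\delta^2\mathfrak m .
\]

Iterate from $0$ with steps $\delta_j$. Let $E_j$ be the root mean square $M$-distance, after $j$ steps, to a stationary solution driven by the same noise. The second error above is centred in $\vartheta$, so it is orthogonal to the other terms. Therefore
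\[
E_{j+1}^2\leqslant\big(e^{-\rho\delta_j}E_j+C\delta_j^3(\sqrt n+E_j)\big)^2+C\delta_j^4(n+E_j^2)\leqslant(1-\rho\delta_j)E_j^2+C\delta_j^4n ,
\]
provided $\delta_j$ is smaller than a constant. Take $\delta_j=4/(\rho(j+j_0))$, with $j_0$ a large constant. Since $E_0^2\leqslant Cn$ and $x^{-3}-3x^{-4}\leqslant(x+1)^{-3}$, induction gives $E_j^2\leqslant C'n(j+j_0)^{-3}$. This is the upper bound in Theorem~\ref{thm:easy}(ii).

\subsection{The lower bound}

We combine random bumps, as in Bakhvalov's lower bound for quadrature \cite{Bakhvalov}, with Assouad's method of testing each coordinate. The point to check is that a cold oscillator averages the bumps more accurately than any $k$-query algorithm.

\medskip\noindent\textbf{One block.} Let $\varphi\geqslant0$ be smooth and supported in $(-1,1)^2$, with $\sum_{j\in\mathbb Z^2}\varphi(\cdot-j)=1$. Set $\alpha=1/(5\sqrt k)$ and $\eta=c_1\alpha^2$. Given $\sigma=\pm1$, let $(s_j)_{j\in\mathbb Z^2}$ be independent signs with mean $\sigma\alpha$, and let $\xi=\sum_js_j\varphi(\cdot-j)$. Consider
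\[
V(v,u)=\frac\kappa2\big(|v|^2+u^2\big)-c_2\eta^2\sin(u/\eta)\,\xi(v/\eta),\qquad(v,u)\in\R^2\times\R ,
\]
with $v$ at temperature $1$ and $u$ at temperature $0$. The constants $c_1,c_2\in(0,1)$ will be small and independent of $k$. We have $|\na V(0)|\leqslant1$ and $|\na^2V-\kappa I|\leqslant Cc_2\leqslant r$.

In what follows, $\|\cdot\|_2$ is taken at a fixed time, over both the noise and the signs. The coordinates of $\bar v$ are two independent copies of $\zeta$. Set $\tilde u=c_2\eta\,G_\kappa*\xi(\bar v/\eta)$. The non-linear force on $v$ is at most $Cc_2|u|$. The non-linear force on $u$ is $c_2\eta\cos(u/\eta)\xi(v/\eta)$, which differs from $c_2\eta\,\xi(\bar v/\eta)$ by at most $Cc_2(|u|+|v-\bar v|)$. By \eqref{eq:rep} and stationarity,
\[
\|v-\bar v\|_2\leqslant Cc_2\|u\|_2,\qquad\|u-\tilde u\|_2\leqslant Cc_2\|u\|_2 .
\]
For small $c_2$ this gives $\|u-\tilde u\|_2\leqslant\|\tilde u\|_2/10$.

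Since $F\ee=-\kappa\ff$, we have $\int_0^\infty G_\kappa=1/\kappa$. The field $\xi$ has mean $\sigma\alpha$. Its covariance lies in $[0,1]$ and vanishes at distances larger than $3$. With $\Delta=c_2\eta\alpha/\kappa$, it follows that
\[
\|\tilde u-\sigma\Delta\|_2^2\leqslant c_2^2\eta^2\int_0^\infty\!\!\int_0^\infty|G_\kappa(s)G_\kappa(t)|\,\PP\big(|\bar v_s-\bar v_t|\leqslant3\eta\big)\,\dd s\,\dd t .
\]
The variance of $\zeta_t-\zeta_0$ is equivalent to $|a|^2t^2$ near $0$, is positive for $t\neq0$, and tends to $2/\kappa$. As $\bar v$ is two-dimensional, the probability above is at most
\[
\min\Big\{1,\ \frac{C\eta^2}{\min(|t-s|,1)^2}\Big\}.
\]
The double integral is thus at most $C\eta=Cc_1\alpha^2$. For small $c_1$ we get $\|\tilde u-\sigma\Delta\|_2\leqslant\Delta/10$, and therefore
\begin{equation}\label{eq:cold}
\|u-\sigma\Delta\|_2\leqslant\Delta/4,\qquad\text{where }\Delta=c\,k^{-3/2}.
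\end{equation}

\medskip\noindent\textbf{Many blocks.} Let $U$ be the sum of $n'=\lfloor n/3\rfloor$ independent blocks with independent uniform signs $\sigma_i$, completed by harmonic coordinates. Then $U\in\mathcal U_n$.

A query involves at most four of the signs $s_j$ of block $i$. Given the seed and the other blocks, the output is a function of at most $4k$ of these signs, read one after another. Each newly read sign has mean $\sigma_i\alpha$, whatever has been read before. By Pinsker's inequality, the total variation distance between the output laws for $\sigma_i=1$ and $\sigma_i=-1$ is at most
\[
\Big(2k\,\alpha\ln\frac{1+\alpha}{1-\alpha}\Big)^{1/2}\leqslant(6k\alpha^2)^{1/2}\leqslant\frac12 .
\]
The cold coordinate $\hat u_i$ of the output thus satisfies $\PP(\sigma_i\hat u_i\leqslant0)\geqslant1/4$, so that $\|\hat u_i-\sigma_i\Delta\|_2\geqslant\Delta/2$.

The function $x\mapsto(\sum_i(u_i-\sigma_i\Delta)^2)^{1/2}$ is $1$-Lipschitz. The triangle inequality and \eqref{eq:cold} give
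\[
\Big(\E\,\W_2^2(\nu_{U,T},\mu^x_{U,T})\Big)^{1/2}\geqslant\sqrt{n'}\,\Big(\frac\Delta2-\frac\Delta4\Big)\geqslant c\sqrt n\,k^{-3/2},
\]
where the expectation is over $U$. This completes the proof of Theorem~\ref{thm:easy}. \qed

\subsection{The critical friction}

We finally prove Corollary~\ref{cor}. If $\gamma<\sqrt\Lambda-\sqrt\lambda$, then (ii) fails by Theorem~\ref{thm:hard}(i). Otherwise, increasing $\Lambda$ if needed, we may assume that $\gamma=\sqrt\Lambda-\sqrt\lambda$. Constants may now depend on $T_-$.

\medskip\noindent\textbf{Moments.} Let $x_*$ be the minimiser of $U$, so that $|x_*|\leqslant\sqrt n/\lambda$. Set
\[
\mathcal H=U(x)-U(x_*)+\tfrac14|y|^2+\tfrac14|y+\gamma(x-x_*)|^2 .
\]
This function is comparable to $|x-x_*|^2+|y|^2$, and the generator $\mathcal L$ satisfies
\[
\mathcal L\mathcal H=-\frac\gamma2|y|^2-\frac\gamma2(x-x_*)\cdot\na U(x)+\gamma\sum_iT_i\leqslant-c\mathcal H+\gamma n .
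\]
So a steady state $\mu$ exists, and both $\mu$ and the process started at $0$ have second moments at most $Cn$.

\medskip\noindent\textbf{Mixing.} Let $\|(x,y)\|^2=\kappa|x|^2+\gamma x\cdot y+|y|^2$. This is a norm because $\gamma^2<4\kappa$. Consider the difference $(x,y)$ of two solutions with the same noise, and let $Q$ be the average of $\na^2U$ on the segment between them. Then
\[
\frac{\dd}{\dd t}\|(x,y)\|^2=-\gamma\,x\cdot Qx+2\,x\cdot(\sqrt{\lambda\Lambda}-Q)y-\gamma|y|^2\leqslant0,
\]
since $(\sqrt{\lambda\Lambda}-s)^2-\gamma^2s=(s-\lambda)(s-\Lambda)\leqslant0$ for $s\in[\lambda,\Lambda]$.

We now use a coupling by change of measure \cite{GW}, with the cost spread over time as in \cite{AC}. A solution started at $z_1$ can be steered in unit time onto the solution $Z''$ started at $z_2$. Indeed, add to $X''$ the cubic polynomial $\mathsf p$ with $(\mathsf p,\dot{\mathsf p})(0)=z_1-z_2$ and $(\mathsf p,\dot{\mathsf p})(1)=0$. This requires the adapted force
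\[
\ddot{\mathsf p}+\gamma\dot{\mathsf p}+\na U(X''+\mathsf p)-\na U(X''),
\]
whose norm is at most $C\|z_1-z_2\|$.

Let $t\geqslant1$ be an integer and let $Z'$ start at $z'$. We build a controlled process $\tilde Z$ from $z$, with the same noise. At each integer time $j<t$, put $\Delta_j=\tilde Z_j-Z'_j$ and steer $\tilde Z$ onto the solution issued from $\tilde Z_j-\Delta_j/(t-j)$. Non-expansion gives
\[
\|\Delta_{j+1}\|\leqslant\Big(1-\frac1{t-j}\Big)\|\Delta_j\| .
\]
Hence $\Delta_t=0$, and the force never exceeds $C|z-z'|/t$. By Girsanov's theorem and Pinsker's inequality, the laws at time $t$ of the solutions started at $z$ and $z'$ are within $C|z-z'|/\sqrt t$ in total variation. In particular $\mu$ is unique, and the process started at $0$ is within $C\sqrt{n/t}$ of it.

\medskip\noindent\textbf{Discretisation.} Freeze $\na U$ on successive intervals of length $\delta$, as in \cite{Cheng}. The resulting process can be simulated exactly with one query per step. By Girsanov's theorem, the relative entropy of the true path law on $[0,t]$ with respect to that of the scheme is at most
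\[
\frac1{4\gamma T_-}\int_0^t\E\big|\na U(X_s)-\na U(X_{\delta\lfloor s/\delta\rfloor})\big|^2\dd s\leqslant Ct\delta^2n .
\]
Taking $t$ and $1/\delta$ to be integers of order $n/\eps^2$, with large enough constants, gives a total variation error at most $\eps$ with $t/\delta\leqslant Cn^2\eps^{-4}$ queries. \qed

\end{document}
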